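\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tp}{^{\mathsf T}}
\newcommand{\V}{\mathbb V}
\newcommand{\W}{\mathbb W}
\newcommand{\T}{\mathbb T}
\newcommand{\N}{\mathbb N}
\newcommand{\B}{\mathbb B}
\newcommand{\J}{\mathbb J}
\newcommand{\Y}{\mathbb Y}
\newcommand{\SG}{\mathsf S}

\begin{document}

\title{On the classical capacity of quantum Gaussian channels\\ with limited entanglement}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the classical capacity of every bosonic Gaussian channel, on any finite number of modes, as a function of both the input energy and the rate of shared entanglement. A single Gaussian encoding is optimal, with no regularization and no time sharing. This remains true when the channel is only known to belong to a finite family, and the capacity is additive with that of any finite-dimensional channel. The proof rests on a comparison theorem: for every state of finite energy there is one Gaussian state with the same entropy, no larger covariance, and no larger output entropy through all Gaussian channels at once. Explicit expressions are given for each class of one-mode channels.
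\end{abstract}

\section{Introduction}

Loss, amplification and thermal noise in optical and microwave links are described by bosonic Gaussian channels \cite{HW}. The first question to ask of such a link is how many bits it carries at a given input power. In quantum theory the answer also depends on the entanglement that sender and receiver share in advance. The classical capacity is therefore a function $C(E,P)$ of the energy $E$ and the entanglement $P$ spent per channel use.

The two extreme cases are understood. For $P=\infty$ the capacity is the quantum mutual information, which Gaussian inputs maximize \cite{HW,BSST}. For $P=0$, Lupo, Pirandola, Aniello and Mancini \cite{LPAM} computed lower bounds for each class of one-mode channels by restricting to Gaussian encodings. The restriction was later shown to be harmless for phase-insensitive channels \cite{GGCH}, and for phase-sensitive ones above an energy threshold \cite{threshold}. In 2026 the same was proved at all energies, first for one mode \cite{Ji,ALG} and then, by Gao and Adesso, for any number of modes \cite{GA}.

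For intermediate $P$ the general expression, due to Shor \cite{Shor}, is an optimization over ensembles of mixed states on arbitrarily many uses. It can be superadditive even when the unassisted capacity is additive \cite{ZZS}. It has been evaluated for the quantum-limited amplifier \cite{QW}, and for pure loss with transmissivity at least $1/2$ under an entropy conjecture \cite{WHG} that is now a theorem \cite{EPnI}. Achievable rates with thermal noise are given in \cite{WHG}. We know of no matching converse, either for thermal noise or for general Gaussian channels.

Here we find $C(E,P)$ for all Gaussian channels and all $P$. We also find it for a channel known only to lie in a finite family, and we show that coding jointly over a Gaussian channel and an arbitrary finite-dimensional channel brings no gain. To our knowledge the last two results are new, in this generality, even for $P=0$. All three follow from the comparison in Theorem~\ref{thm:comp}, a quantum counterpart of classical Gaussian comparisons such as those of \cite{AC}.

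The closest earlier work is \cite{EPnI,GA}. The study of second variations at an entropy minimizer is the method of \cite{EPnI}, and our Lemma~\ref{lem:int} is a dual form of the four-weight interpolation theorem proved there. Using that theorem with a remainder term, Gao and Adesso show for one Gaussian channel $\Lambda$ that a Gaussian stationary point minimizes $S[\Lambda(\rho)]-\mu S[\rho]$ plus a positive quadratic energy \cite[Proposition 2]{GA}. They then let $\mu\to0$. Our Proposition~\ref{prop:min} treats several channels together, admits a non-Gaussian side system, and identifies all the minimizers. These features give, respectively, the result on families, the additivity, and the absence of time sharing. Its proof couples two minimizers on a beam splitter of infinitesimal angle. This combines the doubling argument of \cite{Lieb,GN} with local additivity in the spirit of \cite{GF}.

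Section~\ref{sec:gauss} fixes the notation. Section~\ref{sec:comp} proves the comparison theorem. Section~\ref{sec:cap} derives the capacity and evaluates it class by class, and Section~\ref{sec:end} concludes.

\section{Gaussian states and channels}\label{sec:gauss}

A bosonic system $A$ has finitely many quadratures $R_j$, with $[R_j,R_l]=i\Omega_{jl}$. Put $G_j=(\Omega R)_j$. The unitary $U_\xi=\exp(-i\xi\tp G)$ shifts $R$ by the real vector $\xi$, and we write $\rho_\xi=U_\xi\rho U_\xi^\dagger$. A state has \emph{finite energy} if its second moments are finite, and is \emph{centered} if its first moments vanish. A covariance matrix (CM) is a real symmetric $\V$ with $\V+i\Omega/2\geq0$.

We often adjoin a finite-dimensional system $F$, possibly trivial. A trace-class operator $X$ on $AF$ is determined by its characteristic function $\phi_X(z)=\Tr_A(Xe^{iz\tp R})$. The centered Gaussian state $\gamma_\V$ has characteristic function $e^{-z\tp\V z/2}$. With natural logarithms, its von Neumann entropy is
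\begin{equation}
\SG[\V]=\sum_j h(\nu_j),\qquad h(x)=(x+\tfrac12)\log(x+\tfrac12)-(x-\tfrac12)\log(x-\tfrac12),
\end{equation}
where the $\nu_j$ are the symplectic eigenvalues of $\V$.

We use the following standard facts \cite{Hbook}. The state $\gamma_\V$ has the largest entropy among states with CM $\V$. If $\W\leq\V$, then $\gamma_\V$ is a mixture of displaced copies of $\gamma_\W$, so $\SG[\W]\leq\SG[\V]$. The states of mean photon number at most $N$ form a compact set in trace norm, on which the entropy is continuous and is $O(\log N)$ for large $N$.

Up to an irrelevant output displacement, a Gaussian channel $\Lambda$ is a pair $(\T,\N)$ acting as
\begin{equation}\label{eq:chan}
\phi_{\Lambda(X)}(z)=\phi_X(\T\tp z)\,e^{-z\tp\N z/2},\qquad \Lambda(\V):=\T\V\T\tp+\N .
\end{equation}
It has a Gaussian dilation with a pure environment \cite{CEGH}, so its complementary channel $\Lambda^c$ is also Gaussian. Let $\mathcal N_\epsilon$ be the random Gaussian displacement with covariance $\epsilon\mathbb I$. We call $\Lambda$ \emph{noisy} if it is a Gaussian channel followed by $\mathcal N_\epsilon$ for some $\epsilon>0$.

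For a one-mode channel define
\begin{equation}\label{eq:inv}
\tau=\det\T,\qquad y=\sqrt{\det\N},\qquad \Y=\T\tp\operatorname{adj}(\N)\,\T .
\end{equation}
A phase rotation of the input brings $\Y$ to the form $\diag(y_1,y_2)$ with $y_1\geq y_2\geq0$. Table~\ref{tab} lists these parameters for the equivalence classes of \cite{classes}.

\begin{table}[t]
\centering
\begin{tabular}{c|c|c|c}
Class & $\tau$ & $y$ & $(y_1,y_2)$\\ \hline
$\mathcal A_1$ & $0$ & $\bar n+1/2$ & $(0,0)$\\
$\mathcal A_2$ & $0$ & $\bar n+1/2$ & $y_1>0=y_2$\\
$\mathcal B_1$ & $1$ & $0$ & $y_1>0=y_2$\\
$\mathcal B_2$ & $1$ & $\bar n$ & $y\,(r,1/r)$\\
$\mathcal C$ & $\tau>0,\ \tau\neq1$ & $|1-\tau|(\bar n+1/2)$ & $\tau y\,(r,1/r)$\\
$\mathcal D$ & $\tau<0$ & $(1-\tau)(\bar n+1/2)$ & $|\tau|y\,(r,1/r)$
\end{tabular}
\caption{Parameters of one-mode channels. Here $\bar n\geq0$ measures the thermal noise and $r\geq1$ is the pre-processing squeezing of \cite{LPAM}.}\label{tab}
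\end{table}

\section{Comparison with Gaussian states}\label{sec:comp}

\begin{theorem}\label{thm:comp}
Let $\{p_x,\rho_x\}$ be a countable ensemble on $A^nF$ with finite average energy, and let $\bar\rho_F$ be the average state of $F$. Let $\V$ be the CM of the $i$th copy of $A$ in $\rho_x$, averaged over $x$ and $i$. There are a CM $\W\leq\V$ and a probability measure $q$ on the states of $F$, with barycenter $\bar\rho_F$, such that
\begin{align}
\sum_xp_xS[\rho_x]&=n\,\SG[\W]+\int S[\eta]\,dq(\eta),\label{eq:comp1}\\
\sum_xp_xS[(\Lambda^{\otimes n}\otimes\Gamma)(\rho_x)]&\geq n\,\SG[\Lambda(\W)]+\int S[\Gamma(\eta)]\,dq(\eta)\label{eq:comp2}
\end{align}
for every Gaussian channel $\Lambda$ with input $A$ and every channel $\Gamma$ from $F$ to a finite-dimensional system.
\end{theorem}

The pair $(\W,q)$ does not depend on the channels. For a single state and trivial $F$, it follows that Gaussian inputs suffice to minimize the output entropy of any Gaussian channel at fixed input entropy; see \cite{DTG,EPnI} for the one-mode phase-insensitive case and for powers of the thermal attenuator.

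The main step concerns the functional
\begin{equation}\label{eq:F}
\mathcal F(\rho)=\sum_kc_kS[\mathcal L_k(\rho)]-\mu S[\rho]+\tfrac12\Tr(\rho\,R\tp\B R)+\Tr(\rho_FZ)
\end{equation}
on finite-energy states of $AF$. The sum is finite, and $\mathcal L_k=\Lambda_k\otimes\Gamma_k$ with $\Lambda_k=(\T_k,\N_k)$ noisy. The numbers $c_k,\mu$ are positive, the real matrix $\B$ is positive definite, and $Z$ is Hermitian.

\begin{proposition}\label{prop:min}
The functional $\mathcal F$ attains its minimum. There is a CM $\W$ such that every minimizer has the form $\gamma_\W\otimes\rho_F$.
\end{proposition}

\subsection{Second variations of the entropy}

The logarithmic mean $L(a,b)=(a-b)/\log(a/b)$, extended by continuity, satisfies
\begin{equation}\label{eq:L}
\sqrt{ab}\leq L(a,b)\leq\frac{a+b}2,\qquad \frac1{L(a,b)}=\int_0^\infty\frac{dt}{(t+a)(t+b)} .
\end{equation}
In an eigenbasis of a state $\omega$ with eigenvalues $p_\alpha$, define the Kubo--Mori product
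\begin{equation}
\langle X,X'\rangle_\omega=\sum_{\alpha\beta}\frac{\overline{X_{\alpha\beta}}\,X'_{\alpha\beta}}{L(p_\alpha,p_\beta)},\qquad \|X\|_\omega^2=\langle X,X\rangle_\omega\in[0,\infty],
\end{equation}
with $0/0=0$. The \emph{left}, \emph{right} and \emph{symmetric} norms are defined likewise, with denominators $p_\alpha$, $p_\beta$ and $p_\alpha+p_\beta$.

If $\omega$ has finite energy, each $R_j\sqrt\omega$ is Hilbert--Schmidt. The operators
\begin{equation}
\partial_j\omega=-i[G_j,\omega],\qquad M_j\omega=\tfrac12(R_j\omega+\omega R_j)
\end{equation}
are then trace class, and $\omega_{t\xi}=\omega+t\,\partial_\xi\omega+o(t)$ in trace norm, where $\partial_\xi=\sum_j\xi_j\partial_j$. Their characteristic functions are $iz_j\phi_\omega$ and $-i\,\partial\phi_\omega/\partial z_j$. For $\mathcal L=\Lambda\otimes\Gamma$ and $\sigma=\mathcal L(\omega)$, Eq.~\eqref{eq:chan} therefore gives
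\begin{equation}\label{eq:cov}
\mathcal L(\partial_j\omega)=\sum_l\T_{lj}\,\partial_l\sigma,\qquad
M_l\sigma=\sum_j\T_{lj}\,\mathcal L(M_j\omega)+\sum_j\N_{lj}\,\partial_j\sigma .
\end{equation}

Call $\omega$ \emph{regular} if it is centered, has finite energy, and all $\|\partial_j\omega\|_\omega$ are finite. The quadratures then have no matrix elements between the support and the kernel of $\omega$, so all sums can be restricted to the support. For regular $\omega$ put
\begin{gather}
(s_j)_{\alpha\beta}=\frac{(\partial_j\omega)_{\alpha\beta}}{L(p_\alpha,p_\beta)}=i(G_j)_{\alpha\beta}\log\frac{p_\alpha}{p_\beta},\qquad
m_j(X)=\sum_{\alpha\beta}X_{\alpha\beta}(R_j)_{\beta\alpha},\\
\J_{jl}=\langle\partial_j\omega,\partial_l\omega\rangle_\omega,\qquad
\kappa=\sum_j\langle M_j\omega,\partial_j\omega\rangle_\omega .
\end{gather}
Each $\langle M_j\omega,\partial_l\omega\rangle_\omega$ converges absolutely. Indeed, the $G_j$ are the $R_j$ up to order and sign, and $(a+b)|\log(a/b)|\leq(a-b)\log(a/b)+2(a+b)$. By finite energy, $m_j$ is continuous both in $\|\cdot\|_\omega$ and in the symmetric norm. If $\V$ is the CM of $\omega$, then
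\begin{equation}\label{eq:means}
m_l(\partial_j\omega)=\delta_{jl},\qquad m_l(M_j\omega)=\V_{jl}.
\end{equation}

Below, $D$ is the relative entropy and $\chi(\omega_+,\omega_-)$ is the Holevo information of two equiprobable states.

\begin{lemma}\label{lem:var}
\begin{enumerate}
\item[(i)] The left, right and symmetric norms do not increase when a channel is applied to both $X$ and $\omega$.
\item[(ii)] If the states $\omega_\pm$ equal $\omega\pm tX+o(t)$ in trace norm, then
\[
\liminf_{t\to0}t^{-2}\chi(\omega_+,\omega_-)\geq\tfrac12\|X\|^2_\omega .
\]
\item[(iii)] Let $\omega$ be a centered finite-energy output of $\mathcal N_\epsilon\otimes\mathrm{id}$. Then $\omega$ is regular, $\sum_{\alpha\beta}(p_\alpha+p_\beta)|(s_j)_{\alpha\beta}|^2<\infty$, and
\[
\limsup_{t\to0}t^{-2}D(\omega_{t\xi}\|\omega)\leq\tfrac12\|\partial_\xi\omega\|^2_\omega .
\]
\item[(iv)] For regular $\omega,\tilde\omega$ let $\Xi(\omega,\tilde\omega)=\sum_j(\partial_j\omega\otimes M_j\tilde\omega-M_j\omega\otimes\partial_j\tilde\omega)$. Then
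\begin{equation}\label{eq:Xi}
\|\Xi(\omega,\tilde\omega)\|^2_{\omega\otimes\tilde\omega}=\Tr(\J\tilde\V)-\kappa+\Tr(\tilde\J\V)-\tilde\kappa<\infty .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The squared left norm is the least $C$ such that $|\Tr XO|^2\leq C\Tr(\omega O^\dagger O)$ for all bounded $O$. For the other two norms, replace $O^\dagger O$ by $OO^\dagger$ or by their sum. The claim follows from the Kadison--Schwarz inequality for the adjoint channel.

(ii) Apply the channel that keeps the block of the first $N$ eigenvectors, moves the remaining weight to one extra level, and mixes in the maximally mixed state with weight $\delta$. This does not increase $\chi$, and it sends $\omega$ to an invertible diagonal matrix. At such a matrix the Hessian of the entropy is minus the Kubo--Mori form. Use Taylor's formula, then let $\delta\to0$ and $N\to\infty$.

(iii) Write $\omega=\int g(z)\omega'_z\,dz$, with $g$ the Gaussian density of covariance $\epsilon\mathbb I$. By the Cauchy--Schwarz inequality,
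\[
|\Tr(\omega_{t\xi}-\omega)O|^2=\Big|\int[g(z-t\xi)-g(z)]\Tr(\omega'_zO)\,dz\Big|^2\leq(e^{t^2|\xi|^2/\epsilon}-1)\Tr(\omega O^\dagger O).
\]
This bounds the left norm of $\omega_{t\xi}-\omega$, which is unchanged by right multiplication with $U=U_{t\xi}$. Hence
\begin{equation}\label{eq:chi2}
\sum_{\alpha\beta}|U_{\alpha\beta}|^2\frac{(p_\alpha-p_\beta)^2}{p_\alpha}\leq e^{t^2|\xi|^2/\epsilon}-1 .
\end{equation}
Let $G=\sum_j\xi_jG_j$. Fatou's lemma gives $\sum|G_{\alpha\beta}|^2(p_\alpha-p_\beta)^2/p_\alpha\leq|\xi|^2/\epsilon$. Adding the same sum with $\alpha,\beta$ exchanged and using the bounds in \eqref{eq:L} proves the first two claims.

For the third, write
\[
D(\omega_{t\xi}\|\omega)=\sum_{\alpha\neq\beta}|U_{\alpha\beta}|^2d(p_\beta,p_\alpha),\qquad d(a,b)=a\log(a/b)-a+b\geq0 .
\]
When $a>Kb$ we have $d(a,b)\leq\delta_K(a-b)^2/b$, with $\delta_K\to0$ as $K\to\infty$. By \eqref{eq:chi2}, these terms contribute $\delta_KO(t^2)$. When $a\leq Kb$ we have $d(a,b)\leq C_K(a+b)$. In these terms $U_{\alpha\beta}/t$ may be replaced in the limit by $-iG_{\alpha\beta}$, because $t^{-1}(U^{\pm1}-1)\sqrt\omega\to\mp iG\sqrt\omega$ in Hilbert--Schmidt norm. Letting $K\to\infty$, the upper limit is at most $\sum|G_{\alpha\beta}|^2d(p_\beta,p_\alpha)$. Symmetrization shows that this equals $\frac12\|\partial_\xi\omega\|_\omega^2$.

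(iv) We have $\Xi=-i[\mathcal G,\omega\otimes\tilde\omega]$, where $\mathcal G=\sum_jG_j\otimes R_j=-\sum_jR_j\otimes G_j$ generates a beam splitter. Dividing the entries of $\Xi$ by the corresponding logarithmic means thus gives the entries of $\sum_l(s_l\otimes R_l-R_l\otimes\tilde s_l)$. Pair this matrix with $\Xi$. Every term factors into two absolutely convergent sums, and \eqref{eq:means} yields \eqref{eq:Xi}.
\end{proof}

\subsection{Passing from one copy to two}

The Kubo--Mori norm of a product state is not a tensor product of norms, and the next lemma overcomes this. The interpolation principle and the final minimization in the proof are due, in dual form, to \cite{EPnI}; a version with a remainder is used in \cite{GA}. We give a full proof, in which a continued fraction of the kind used for symmetric polynomials in \cite{ML} replaces the complex analysis of \cite{EPnI}.

Consider two countable index sets in which every index carries four positive numbers $a,b,c,d$. For a positive function $f$ of these numbers write $|x|_f^2=\sum_i|x_i|^2/f_i$. Set
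\[
w_1=aL(c,d),\quad w_2=bL(c,d),\quad w_3=L(a,b)c,\quad w_4=L(a,b)d,\quad w=L(ac,bd).
\]

\begin{lemma}\label{lem:int}
Let $\mathcal X$ be a space of finitely supported vectors on the first set, invariant under multiplication by functions of $(a/b,c/d)$. Let $\mathcal T$ map $\mathcal X$ linearly to vectors on the second set, and let $\theta$ be a linear functional. Suppose that on $\mathcal X$
\[
|\mathcal Tx|^2_{w_i}+|\theta(x)|^2\leq|x|^2_{w_i}\quad(i=1,2),\qquad |\mathcal Tx|^2_{w_i}\leq|x|^2_{w_i}\quad(i=3,4).
\]
Then $|\mathcal Tx|_w^2+\frac12|\theta(x)|^2\leq|x|^2_w$ on $\mathcal X$.
\end{lemma}

\begin{proof}
Call a positive function $f(w_1,\dots,w_4)$, homogeneous of degree one, \emph{admissible} if $|\mathcal Tx|_f\leq|x|_f$ on $\mathcal X$. Let $f,g$ be admissible. So are their positive multiples and, by adding the inequalities, $f:g=(1/f+1/g)^{-1}$. So is $f+g$, because
\[
|x|^2_{f+g}=\min_{x'}\big(|x'|_f^2+|x-x'|_g^2\big)
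\]
and the minimizer $xf/(f+g)$ lies in $\mathcal X$. Positive pointwise limits of admissible functions are admissible, by finite support on one side and Fatou's lemma on the other.

For $\mathbf n=(n_1,\dots,n_4)$ with integers $n_i\geq1$ and sum $|\mathbf n|$, let
\[
\pi_{\mathbf n}(t)=\prod_i(t+w_i)^{-n_i},\quad I_{\mathbf n}=\int_0^\infty\pi_{\mathbf n}\,dt,\quad I'_{\mathbf n}=\int_0^\infty t\,\pi_{\mathbf n}\,dt,\quad \lambda_{\mathbf n}=\frac{I'_{\mathbf n}}{I_{\mathbf n}} .
\]
Clearly $I_{\mathbf n}=I'_{\mathbf n+\mathbf e_i}+w_iI_{\mathbf n+\mathbf e_i}$. Integrating the derivative of $t^2\pi_{\mathbf n}$ gives $(|\mathbf n|-2)I'_{\mathbf n}=\sum_in_iw_iI'_{\mathbf n+\mathbf e_i}$. Therefore
\begin{equation}\label{eq:cf}
\lambda_{\mathbf n}=\frac1{|\mathbf n|-2}\sum_in_i\,(w_i:\lambda_{\mathbf n+\mathbf e_i}).
\end{equation}

The function $\ell_{\mathbf n}=(\sum_in_i/w_i)^{-1}$ is admissible. Along any sequence with $|\mathbf n|\to\infty$, the ratio $\pi_{\mathbf n}(\ell_{\mathbf n}t)/\pi_{\mathbf n}(0)$ tends to $e^{-t}$. It is bounded by $(1+\delta t/4)^{-4}$, where $\delta=\min w_i/\max w_i$. Dominated convergence gives $\lambda_{\mathbf n}/\ell_{\mathbf n}\to1$.

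Now start the recursion \eqref{eq:cf} at level $|\mathbf n|=N$ with $\ell_{\mathbf n}$ in place of $\lambda_{\mathbf n}$, and run it down to $(1,1,1,1)$. The result is admissible. The relative error does not grow along the way, since $f:g\leq f:(sg)\leq s(f:g)$ for $s\geq1$. Letting $N\to\infty$ shows that $\lambda=\lambda_{(1,1,1,1)}$ is admissible.

Our weights satisfy $L(w_1,w_2)=L(w_3,w_4)$. Subtracting the two integrals given by \eqref{eq:L}, we find
\begin{equation}\label{eq:lam}
w_1w_2-w_3w_4+\lambda(w_1+w_2-w_3-w_4)=0 .
\end{equation}
A coordinatewise minimization, that of a Wheatstone bridge, gives
\begin{equation}\label{eq:bridge}
\min_{x',x''}\Big(|x'|^2_{w_1}+|x-x'|^2_{w_2}+|x''|^2_{w_3}+|x-x''|^2_{w_4}+|x'-x''|^2_\lambda\Big)=|x|^2_{Q_3/Q_2},
\end{equation}
where
\begin{align*}
Q_3&=w_1w_3(w_2+w_4)+w_2w_4(w_1+w_3)+\lambda(w_1+w_2)(w_3+w_4),\\
Q_2&=(w_1+w_3)(w_2+w_4)+\lambda(w_1+w_2+w_3+w_4).
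\end{align*}
On expansion, $(w_1w_3-w_2w_4)Q_2-(w_1-w_2+w_3-w_4)Q_3$ equals $w_2w_3-w_1w_4$ times the left side of \eqref{eq:lam}. Thus
\[
\frac{Q_3}{Q_2}=\frac{w_1w_3-w_2w_4}{w_1-w_2+w_3-w_4}=\frac{ac-bd}{\log(a/b)+\log(c/d)}=w,
\]
the case $ac=bd$ following by continuity.

For $x\in\mathcal X$, the minimizers in \eqref{eq:bridge} are $x$ times functions of degree zero, so they lie in $\mathcal X$. Apply the hypotheses and the admissibility of $\lambda$ to the five terms. Then use \eqref{eq:bridge} on the second index set, together with $|\theta(x')|^2+|\theta(x-x')|^2\geq\frac12|\theta(x)|^2$.
\end{proof}

\subsection{The minimizers are Gaussian}

We now prove Proposition~\ref{prop:min}. Entropy grows only logarithmically with energy, so the sublevel sets of $\mathcal F$ have bounded energy. The entropies are continuous there and the quadratic term is lower semicontinuous. A minimizer $\rho$ exists by compactness. Centering a state of mean $m$ lowers $\mathcal F$ by $m\tp\B m/2$, so $\rho$ is centered. Put $\sigma_k=\mathcal L_k(\rho)$; Lemma~\ref{lem:var}(iii) applies to these states. Quantities referring to $\sigma_k$ carry the subscript $k$.

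\emph{Step 1: mixing two displaced copies.} Comparing $\rho$ with $(\rho_{t\xi}+\rho_{-t\xi})/2$ gives
\[
\mu\,\chi(\rho_{t\xi},\rho_{-t\xi})\leq\sum_kc_k\,\chi\big((\sigma_k)_{t\T_k\xi},(\sigma_k)_{-t\T_k\xi}\big)+\tfrac12t^2\xi\tp\B\xi .
\]
For any state $\sigma$ we have $\chi(\omega_+,\omega_-)\leq\frac12\sum_\pm D(\omega_\pm\|\sigma)$. Parts (ii) and (iii) of Lemma~\ref{lem:var} then yield
\begin{equation}\label{eq:mix}
\mu\|\partial_\xi\rho\|^2_\rho\leq\sum_kc_k\|\mathcal L_k(\partial_\xi\rho)\|^2_{\sigma_k}+\xi\tp\B\xi<\infty .
\end{equation}
In particular, $\rho$ is regular.

\emph{Step 2: splitting the state.} Let $\mathcal X_\rho$ be the space of traceless matrices on the support of $\rho$ with finitely many nonzero entries in its eigenbasis. For Hermitian $X\in\mathcal X_\rho$ and small $t$, the operators $\rho\pm tX$ are finite-energy states. Compare their centered versions with $\rho$ and average the two inequalities:
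\[
\sum_kc_k\,\chi\big(\mathcal L_k(\rho+tX),\mathcal L_k(\rho-tX)\big)+\tfrac12t^2m(X)\tp\B\,m(X)\leq\mu\,\chi(\rho+tX,\rho-tX).
\]
Use Lemma~\ref{lem:var}(ii) on the left and Taylor's formula in a finite block on the right. This gives
\begin{equation}\label{eq:hess}
\sum_kc_k\|\mathcal L_k(X)\|^2_{\sigma_k}+m(X)^\dagger\B\,m(X)\leq\mu\|X\|^2_\rho .
\end{equation}
Each form is additive over Hermitian and anti-Hermitian parts, so \eqref{eq:hess} holds on all of $\mathcal X_\rho$.

\emph{Step 3: two identities.} Let $\Pi_N$ project on the first $N$ eigenvectors in the support. For traceless trace-class $X$ on the support, define
\[
X^{(N)}=\Pi_N(X-r_N\rho)\Pi_N\in\mathcal X_\rho,\qquad r_N=\frac{\Tr\Pi_NX}{\Tr\Pi_N\rho}\to0 .
\]
Then $X^{(N)}\to X$ in trace norm, and in each of our weighted norms that is finite on $X$. By Fatou's lemma, \eqref{eq:hess} extends to the span of $\mathcal X_\rho$ and the $\partial_j\rho$. On this span the difference of its two sides is a nonnegative form, which vanishes at $\partial_j\rho$ by \eqref{eq:mix}. So $\partial_j\rho$ is in the kernel of the form, and for Hermitian $X$ in the span
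\begin{equation}\label{eq:null}
\mu\langle X,\partial_j\rho\rangle_\rho=\sum_kc_k\langle\mathcal L_k(X),\mathcal L_k(\partial_j\rho)\rangle_{\sigma_k}+(\B\,m(X))_j .
\end{equation}

This also holds for $X=M_j\rho$. To see it, insert $(M_j\rho)^{(N)}$, which converges to $M_j\rho$ in the symmetric norm. The left side converges because its series is absolutely convergent. The right side is continuous in the symmetric norm, by parts (i) and (iii) of Lemma~\ref{lem:var}. Take first $X=\partial_l\rho$, and then $X=M_j\rho$ with a sum over $j$. By \eqref{eq:cov} and \eqref{eq:means},
\begin{equation}\label{eq:two}
\mu\J=\sum_kc_k\T_k\tp\J_k\T_k+\B,\qquad
\mu\kappa=\sum_kc_k\big[\kappa_k-\Tr(\N_k\J_k)\big]+\Tr(\B\V).
\end{equation}

\emph{Step 4: two minimizers.} Let $\tilde\rho$ be any minimizer, possibly equal to $\rho$, and put $\Xi=\Xi(\rho,\tilde\rho)$. Since $\N_k$ is symmetric, \eqref{eq:cov} gives $\mathcal L_k^{\otimes2}(\Xi)=\Xi(\sigma_k,\tilde\sigma_k)$. Since $\tilde\V_k=\T_k\tilde\V\T_k\tp+\N_k$, Eq.~\eqref{eq:two} gives
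\[
\mu\big[\Tr(\J\tilde\V)-\kappa\big]-\sum_kc_k\big[\Tr(\J_k\tilde\V_k)-\kappa_k\big]=\Tr\B(\tilde\V-\V).
\]
Add the same equation with the two minimizers exchanged. By \eqref{eq:Xi},
\begin{equation}\label{eq:sat}
\sum_kc_k\|\mathcal L_k^{\otimes2}(\Xi)\|^2_{\sigma_k\otimes\tilde\sigma_k}=\mu\|\Xi\|^2_{\rho\otimes\tilde\rho}<\infty .
\end{equation}

Now apply Lemma~\ref{lem:int} to $\mathcal X=\mathcal X_\rho\otimes\mathcal X_{\tilde\rho}$. The indices are matrix entries, and $(a,b,c,d)$ are the row and column eigenvalues in the first and second factor. The invariance hypothesis holds because $\mathcal X_\rho$ is the direct sum of its subspaces with fixed $p_\alpha/p_\beta$. Let $b_0>0$ be the least eigenvalue of $\B$, fix $j,\alpha,\beta$, and take
\[
\mathcal T=\bigoplus_k\sqrt{c_k/\mu}\;\mathcal L_k^{\otimes2},\qquad
\theta(x)=\sqrt{b_0/\mu}\;\big[(\mathrm{id}\otimes m_j)(x)\big]_{\alpha\beta}.
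\]
To check the hypothesis for $w_1$, remove the channel on the first factor by Lemma~\ref{lem:var}(i). Then apply \eqref{eq:hess} for $\tilde\rho$ to the second factor, separately for each entry of the first. The term containing $\B$ supplies $|\theta(x)|^2$, because $p_\alpha\leq1$. The weight $w_2$ is treated with the right norm, and $w_3,w_4$ by exchanging the factors. The lemma gives
\begin{equation}\label{eq:twocopy}
\sum_kc_k\|\mathcal L_k^{\otimes2}(x)\|^2_{\sigma_k\otimes\tilde\sigma_k}+\frac{b_0}2\Big|\big[(\mathrm{id}\otimes m_j)(x)\big]_{\alpha\beta}\Big|^2\leq\mu\|x\|^2_{\rho\otimes\tilde\rho}.
\end{equation}

Let $x_N\in\mathcal X$ be obtained by truncating each tensor factor in the definition of $\Xi$. It differs from the compression of $\Xi$ by vanishing multiples of compressions of $\partial_l\rho\otimes\tilde\rho$ and $\rho\otimes\partial_l\tilde\rho$, which have finite norm. Hence $x_N\to\Xi$ both in $\|\cdot\|_{\rho\otimes\tilde\rho}$ and in trace norm. By \eqref{eq:means}, $(\mathrm{id}\otimes m_j)(x_N)$ tends entrywise to $\sum_l\tilde\V_{jl}\partial_l\rho-M_j\rho$. Insert $x_N$ in \eqref{eq:twocopy} and use Fatou's lemma. In view of \eqref{eq:sat}, the remainder must vanish in the limit, for all $j,\alpha,\beta$:
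\begin{equation}
M_j\rho=\sum_l\tilde\V_{jl}\,\partial_l\rho .
\end{equation}
In terms of characteristic functions, $\partial\phi_\rho/\partial z_j=-(\tilde\V z)_j\phi_\rho$. Thus $\rho=\gamma_{\tilde\V}\otimes\rho_F$. Fixing $\tilde\rho$ and letting $\rho$ range over all minimizers proves Proposition~\ref{prop:min}.\qed

\subsection{Proof of the comparison}

First fix finitely many pairs $(\Lambda_k,\Gamma_k)$ with $\Lambda_k$ noisy. Regard
\[
\mathbf g=\big(\B,\mu,(c_k)_k\big),\qquad \zeta(\W)=\big(\W/2,\,-\SG[\W],\,(\SG[\Lambda_k(\W)])_k\big)
\]
as block-diagonal matrices. For $\mathbf g>0$ define the concave function $\varphi(\mathbf g)=\min_\W\Tr\mathbf g\,\zeta(\W)$. By Proposition~\ref{prop:min} with trivial $F$, the minimizer $\W_{\mathbf g}$ is unique. It is locally bounded in $\mathbf g$, and hence continuous. So $\varphi$ is differentiable, with gradient $\zeta(\W_{\mathbf g})$.

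Next apply Proposition~\ref{prop:min} on $A^nF$, with the channels $\Lambda_k^{\otimes n}\otimes\Gamma_k$ and the matrix $\B^{\oplus n}$. Reversing the signs of the quadratures of one copy of $A$ leaves $\mathcal F$ invariant. The common CM of the minimizers is therefore block diagonal, and
\begin{equation}\label{eq:split}
\min\mathcal F=n\varphi(\mathbf g)+\min_\eta\big[f_{\mathbf g}(\eta)+\Tr\eta Z\big],\qquad
f_{\mathbf g}(\eta)=\sum_kc_kS[\Gamma_k(\eta)]-\mu S[\eta].
\end{equation}
Center each $\rho_x$, which changes none of the quantities in the theorem. Then $\sum_xp_x\mathcal F(\rho_x)=\Tr\mathbf g\mathbf z+\Tr\bar\rho_FZ$, where
\[
\mathbf z=\Big(n\V/2,\ -\sum_xp_xS[\rho_x],\ \Big(\sum_xp_xS[(\Lambda_k^{\otimes n}\otimes\Gamma_k)(\rho_x)]\Big)_k\Big).
\]
Bound this average below by \eqref{eq:split} and optimize over $Z$. The optimization produces the convex envelope of the continuous function $f_{\mathbf g}$ at $\bar\rho_F$:
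\[
\Tr\mathbf g\mathbf z\geq n\varphi(\mathbf g)+\min_{q\in\mathcal Q}\int f_{\mathbf g}\,dq .
\]
Here $\mathcal Q$ is the weakly compact convex set of probability measures with barycenter $\bar\rho_F$.

The function $\Tr\mathbf g\mathbf z-n\varphi(\mathbf g)-\int f_{\mathbf g}\,dq$ is continuous and convex in $\mathbf g$, and continuous and affine in $q$. By the minimax theorem \cite{Sion}, one $q\in\mathcal Q$ makes it nonnegative for all $\mathbf g>0$. This means $\varphi(\mathbf g)\leq\Tr\mathbf g\mathbf z'$, with
\[
n\mathbf z'=\mathbf z-\Big(0,\,-\int S[\eta]\,dq,\,\Big(\int S[\Gamma_k(\eta)]\,dq\Big)_k\Big).
\]
For $\delta>0$, the function
\[
\varphi(\mathbf g)-\Tr\mathbf g\mathbf z'+\delta(\log\det\mathbf g-\Tr\mathbf g)
\]
therefore tends to $-\infty$ at infinity and at the boundary of the cone. At its maximum the gradient vanishes, so
\[
\zeta(\W_{\mathbf g})=\mathbf z'+\delta(\mathbb I-\mathbf g^{-1})\leq\mathbf z'+\delta\mathbb I .
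\]
A limit point as $\delta\to0$ is a CM with $\zeta(\W)\leq\mathbf z'$. Read block by block, this gives $\W\leq\V$, the inequality ``$\leq$'' in \eqref{eq:comp1}, and \eqref{eq:comp2} for the chosen pairs.

If the $\Lambda_k$ are not noisy, apply this to $\mathcal N_\epsilon\circ\Lambda_k$ and take a limit point of $(\W,q)$ as $\epsilon\to0$. The left side of \eqref{eq:comp2} converges by continuity of the entropy and dominated convergence in $x$. So every finite set of pairs $(\Lambda,\Gamma)$ determines a nonempty closed subset of the compact set $\{\W\leq\V\}\times\mathcal Q$. By the finite intersection property, one point serves for all pairs. Choosing both channels to be the identity gives ``$\geq$'' in \eqref{eq:comp1}, and Theorem~\ref{thm:comp} is proved.\qed

\section{Classical capacity with limited entanglement}\label{sec:cap}

Let the input Hamiltonian be $\frac12R\tp\mathbb HR$ with $\mathbb H>0$, and let $E$ exceed its ground energy. In a code for $n$ uses, the parties share a pure state whose entropy of entanglement is at most $nP$. The sender maps her share to the $n$ inputs by an arbitrary channel that depends on the message. The total input energy, averaged over the equiprobable messages, is at most $nE$. The receiver measures the outputs jointly with his share. The capacity $C_\Phi(E,P)$ is the supremum of the rates attainable with vanishing average error.

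For a finite family $\{\Phi_j\}$ with common input and output systems, the same code must work for every $\Phi_j^{\otimes n}$. For a finite-dimensional channel $\Psi$ no energy constraint is imposed, and the capacity is written $C_\Psi(P)$.

A Gaussian encoding displaces the sender's half of a purification of $\gamma_\W$ by a Gaussian vector of covariance $\V-\W$, and also uses that purification for dense coding. Its rate is
\begin{equation}
\mathcal I_\Phi(\V,\W)=\SG[\Phi(\V)]+\SG[\W]-\SG[\Phi^c(\W)],
\end{equation}
and the allowed pairs of CMs form the compact set
\begin{equation}
\mathcal K(E,P)=\big\{(\V,\W):\ \W\leq\V,\ \tfrac12\Tr(\mathbb H\V)\leq E,\ \SG[\W]\leq P\big\}.
\end{equation}

\begin{theorem}\label{thm:cap}
For every $P\geq0$, every Gaussian channel $\Phi$, every finite family $\{\Phi_j\}$ of Gaussian channels, and every finite-dimensional channel $\Psi$,
\begin{align}
C_\Phi(E,P)&=\max_{\mathcal K(E,P)}\mathcal I_\Phi(\V,\W),\label{eq:cap}\\
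C_{\{\Phi_j\}}(E,P)&=\max_{\mathcal K(E,P)}\ \min_j\ \mathcal I_{\Phi_j}(\V,\W),\label{eq:compound}\\
C_{\Phi\otimes\Psi}(E,P)&=\sup_{0\leq P'\leq P}\big[C_\Phi(E,P-P')+C_\Psi(P')\big].\label{eq:add}
\end{align}
\end{theorem}

\begin{proof}
\emph{Converse.} Consider a code of rate $\mathcal R$ and error $\varepsilon$. Call $B$ the outputs and $B_0$ the receiver's share, whose state does not depend on the message. By Fano's inequality, the Holevo bound and subadditivity, $(1-\varepsilon)n\mathcal R-\log2$ is at most $S(B)$ minus the average over messages of $S(B|B_0)$.

Decompose each encoded state of $A^nB_0$ into pure states. Let $\{p_x,\rho_x\}$ be the resulting ensemble of input marginals, with average $\bar\rho$. Concavity of the entropy of $B_0$ gives $\sum_xp_xS[\rho_x]\leq nP$. Concavity of the conditional entropy gives
\begin{equation}\label{eq:fano}
(1-\varepsilon)n\mathcal R-\log2\leq S[\Phi^{\otimes n}(\bar\rho)]+\sum_xp_x\big(S[\rho_x]-S[(\Phi^c)^{\otimes n}(\rho_x)]\big).
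\end{equation}
Let $\V$ be the matrix of second moments of $\bar\rho$, averaged over the uses. It obeys the energy constraint and dominates the averaged CM of Theorem~\ref{thm:comp}. The first term in \eqref{eq:fano} is at most $n\SG[\Phi(\V)]$, by subadditivity, concavity and the maximum-entropy property. Theorem~\ref{thm:comp} then supplies $\W$ with $(\V,\W)\in\mathcal K(E,P)$ for which the right side is at most $n\mathcal I_\Phi(\V,\W)$. The pair depends only on the encoder, so it serves for all $\Phi_j$. This proves the upper bounds in \eqref{eq:cap} and \eqref{eq:compound}.

\emph{Achievability.} We follow the construction of \cite{BSST,Shor}, keeping track of the energy. Take first a finite ensemble of finite-rank states, with spectral decompositions $\rho_x=\sum_ip_{i|x}|\psi_{xi}\rangle\langle\psi_{xi}|$ and rational probabilities. Let $n$ be a multiple of the denominators of the $p_xp_{i|x}$. For a string $x^n$ of type $p_x$, consider the span of the vectors $\bigotimes_l|\psi_{x_li_l}\rangle$ for which $(x^n,i^n)$ has type $p_xp_{i|x}$. Its dimension $K$ is independent of $x^n$, and
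\[
n\sum_xp_xS[\rho_x]-O(\log n)\leq\log K\leq n\sum_xp_xS[\rho_x].
\]
A letter consists of such a string and one of the $K^2$ discrete Weyl unitaries. The sender applies the unitary to half of a maximally entangled state of rank $K$, and embeds this half in the span.

The input is then the maximally mixed state $\omega_{x^n}$ on the span, whose $l$th marginal is $\rho_{x_l}$. Every letter thus has exactly $n$ times the energy of $\bar\rho$. The receiver's state has entropy
\[
S[(\Phi^c)^{\otimes n}(\omega_{x^n})]\leq n\sum_xp_xS[\Phi^c(\rho_x)].
\]
Averaged uniformly over the letters, his state is $\Phi^{\otimes n}(\bar\omega)\otimes\mathbb I/K$. The state $\bar\omega$ has marginals $\bar\rho$ and is bounded by a polynomial in $n$ times $\bar\rho^{\otimes n}$. Hence
\[
nS[\Phi(\bar\rho)]-S[\Phi^{\otimes n}(\bar\omega)]=D\big(\Phi^{\otimes n}(\bar\omega)\,\|\,\Phi(\bar\rho)^{\otimes n}\big)=O(\log n).
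\]
For every channel in the family, the Holevo information of the letters per use is therefore at least
\begin{equation}\label{eq:shor}
S[\Phi(\bar\rho)]+\sum_xp_x\big(S[\rho_x]-S[\Phi^c(\rho_x)]\big)-O(n^{-1}\log n).
\end{equation}

For a finite family of finite-dimensional classical--quantum channels, the least Holevo information of a fixed input distribution is an achievable rate \cite{BB}. This applies after the receiver truncates his outputs, at arbitrarily small loss by lower semicontinuity of the Holevo information. So the limit of \eqref{eq:shor}, minimized over the family, is achievable.

Finally, approximate $\gamma_\W$ by truncating and rounding its spectrum. Approximate the Gaussian displacement law by finite rational laws. Both approximations can be chosen with convergent second moments, so the energy and all entropies converge and the rate tends to $\min_j\mathcal I_{\Phi_j}(\V,\W)$. Any vanishing excess of energy or entanglement is absorbed by leaving a vanishing fraction of the uses idle in the ground state. If $P=0$, then $\gamma_\W$ is pure and no entanglement is used. This proves \eqref{eq:cap} and \eqref{eq:compound}.

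\emph{Additivity.} Separate codes give ``$\geq$'' in \eqref{eq:add}. For the converse, write \eqref{eq:fano} for $\Phi\otimes\Psi$, and let $F$ be the input of $\Psi^{\otimes n}$. By subadditivity and Theorem~\ref{thm:comp}, the right side is at most
\[
n\mathcal I_\Phi(\V,\W)+\Big\{S[\Psi^{\otimes n}(\bar\rho_F)]+\int\big(S[\eta]-S[(\Psi^c)^{\otimes n}(\eta)]\big)dq\Big\},
\]
where $\SG[\W]\leq P-P'$ and $nP'=\int S[\eta]\,dq$. By Carath\'eodory's theorem, $q$ can be replaced by a finitely supported measure with the same barycenter and the same two entropy averages. The direct part, applied to $\Psi^{\otimes n}$, bounds the term in braces by $nC_\Psi(P')$. The first term is at most $nC_\Phi(E,P-P')$.
\end{proof}

We now specialize \eqref{eq:cap} to one mode, with $\mathbb H=\mathbb I$. Our $E$ includes the vacuum energy, so it corresponds to $E+1/2$ in the final formulas of \cite{LPAM}. In terms of \eqref{eq:inv},
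\begin{equation}
\det\Phi(\V)=\tau^2\det\V+y^2+\Tr(\Y\V).
\end{equation}
Write $\W=\nu\,\mathbb S\mathbb S\tp$ with $\mathbb S$ symplectic, and put $u=\Tr(\Y\W)$. The entropy $\SG[\Phi^c(\W)]$ equals that of the output together with a mode purifying $\gamma_\W$. Their joint CM has diagonal blocks $\Phi(\W)$ and $\nu\mathbb I$, and off-diagonal block $\sqrt{\nu^2-1/4}\;\T\mathbb S\diag(1,-1)$. Its two symplectic invariants are
\begin{equation}\label{eq:nupm}
\nu_+^2+\nu_-^2=y^2+(1-\tau)^2\nu^2+\frac\tau2+u,\qquad
\nu_+^2\nu_-^2=\nu^2y^2+\frac{\tau^2}{16}+\frac u4 .
\end{equation}
Thus $\SG[\Phi^c(\W)]=\Sigma(\nu,u):=h(\nu_+)+h(\nu_-)$.

Two monotonicity properties reduce the optimization. First, $\Sigma$ is nondecreasing in $u$. This follows from $h(x)=1+\int_0^{1/2}\log(x^2-t^2)\,dt$, since $u$ enters $(\nu_+^2-t^2)(\nu_-^2-t^2)$ with coefficient $1/4-t^2$. Second, $\SG[\W]-\SG[\Phi^c(\W)]$ is nondecreasing in $\W$. Indeed, it is the conditional entropy of the output given the environment, which is concave in the input state and invariant under displacements.

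Take $\Y$ diagonal. Replace $\V$ by its diagonal part, and $\W$ by its diagonal part scaled down to the original determinant. This preserves the constraints and does not lower $\mathcal I_\Phi$. Then raise $\V$ until the energy constraint is saturated, and move $\W$ towards $\V$ until $\SG[\W]=P$ or $\W=\V$. We are left with $\V=\diag(v_1,v_2)$ and $\W=\nu\diag(1/s,s)$. With $\nu_P=h^{-1}(P)$, the capacity of every one-mode channel is a maximum over one variable:
\begin{equation}\label{eq:one}
C(E,P)=\max_{\substack{v_1+v_2=2E\\ v_1v_2\geq1/4}}\Big\{h\Big(\sqrt{\tau^2v_1v_2+y^2+y_1v_1+y_2v_2}\Big)+h(\nu)-\Sigma(\nu,u)\Big\},
\end{equation}
where
\begin{equation}\label{eq:nus}
\nu=\min\{\nu_P,\sqrt{v_1v_2}\},\qquad u=\min_{\nu/v_1\leq s\leq v_2/\nu}\nu\Big(\frac{y_1}s+y_2s\Big).
\end{equation}
The maxima below are over the same range, with the same $\nu$.

\subsection{Class $\mathcal A_1$: constant channels}

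Here $u=0$, and \eqref{eq:nupm} gives $\{\nu_+,\nu_-\}=\{y,\nu\}$. The capacity vanishes for all $P$, as it must.

\subsection{Class $\mathcal A_2$}

Since $y_2=0$, the minimum in \eqref{eq:nus} is at $s=v_2/\nu$. With $\tau=0$ in \eqref{eq:nupm},
\begin{equation}
C(E,P)=\max\Big\{h\Big(\sqrt{y^2+y_1v_1}\Big)+h(\nu)-\Sigma\big(\nu,y_1\nu^2/v_2\big)\Big\}.
\end{equation}

\subsection{Class $\mathcal B_1$}

Again $u=y_1\nu^2/v_2$. Now \eqref{eq:nupm} gives $\nu_-=1/2$ and $\nu_+^2=1/4+u$, so
\begin{equation}
C(E,P)=\max\Big\{h\Big(\sqrt{v_1(v_2+y_1)}\Big)+h(\nu)-h\Big(\sqrt{\tfrac14+y_1\nu^2/v_2}\Big)\Big\}.
\end{equation}

\subsection{Classes $\mathcal C$ and $\mathcal B_2$: attenuation, amplification and additive noise}

The output determinant factors as $(|\tau|v_1+y/r)(|\tau|v_2+yr)$. It is largest at $v_{1,2}=E\pm y(r-r^{-1})/(2|\tau|)$. By the two monotonicity properties, the remaining terms of $\mathcal I_\Phi$ are largest at $\W=\nu_P\diag(1/r,r)$, where $u=2|\tau|y\nu_P$. These choices are compatible with $\W\leq\V$ exactly when
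\begin{equation}\label{eq:thr}
E\geq r\,\nu_P+\frac{y}{|\tau|}\,\frac{r-r^{-1}}2 .
\end{equation}
In this region, with $\nu=\nu_P$,
\begin{equation}\label{eq:closed}
C(E,P)=h\Big(|\tau|E+y\,\frac{r+r^{-1}}2\Big)+h(\nu)-h(\nu_+)-h(\nu_-),
\end{equation}
and \eqref{eq:nupm} is solved by
\begin{equation}
2\nu_\pm=\sqrt{[y+(1+\tau)\nu]^2-\tau(4\nu^2-1)}\ \pm\ |y-(1-\tau)\nu| .
\end{equation}
Outside the region \eqref{eq:thr} the capacity is given by \eqref{eq:one}.

For phase-insensitive channels, $r=1$. Every allowed $\W$ has $\sqrt{\det\W}\leq E$, so the same argument proves \eqref{eq:closed} for \emph{all} $E$ and $P$, with $\nu=\min\{\nu_P,E\}$.

\subsection{Class $\mathcal D$: phase conjugation}

The preceding argument applies unchanged for $\tau<0$. Equations \eqref{eq:thr} and \eqref{eq:closed}, and the statement for $r=1$, hold with
\begin{equation}
2\nu_\pm=y+(1+|\tau|)\nu\ \pm\ \sqrt{[y-(1-|\tau|)\nu]^2+|\tau|(4\nu^2-1)} .
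\end{equation}

\section{Conclusions}\label{sec:end}

The trade-off between classical communication, energy and entanglement is given, for every Gaussian channel, by an optimization over two covariance matrices of a single use. At $P=0$ the matrix $\W$ is pure. Equation \eqref{eq:cap} then returns the capacities of \cite{ALG,GA}, and the class formulas return the lower bounds of \cite{LPAM}. For large $P$ one may take $\W=\V$, which gives the entanglement-assisted capacity. For one-mode channels of classes $\mathcal B_2$, $\mathcal C$ and $\mathcal D$, the two energy regimes found in \cite{LPAM} persist, with the threshold raised by $r(\nu_P-1/2)$.

The results on families and on additivity reflect a property of states that does not refer to any particular channel. One Gaussian state can stand in for an arbitrary state in all Gaussian channels at once, even in the presence of correlations with a finite-dimensional system. Our converses are weak converses under a mean energy constraint. They do not cover feedback, or a second channel that is both infinite-dimensional and non-Gaussian.

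\end{document}
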